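# The singular pseudodifferential calculus at optimal regularity, and sharp Gårding inequalities with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel, Guès and Williams built a calculus in the singular derivative $\partial_x+\beta\partial_\theta/\varepsilon$. It requires profiles with up to $3d+4$ derivatives and, for pulses, decay in $\theta$. We prove their remainder estimates for Lipschitz profiles without decay, in $L^p$, and we show that Lipschitz regularity is necessary. We determine the exact Sobolev range of the product rule, which differs for wavetrains and pulses, and the exact growth in $\varepsilon$ of the remainders of every order for wavetrains. We also prove a sharp Gårding inequality for systems with Lipschitz profiles. Finally, we find the optimal order in the sharp Gårding inequality for scalar Hölder or Lipschitz symbols on $\mathbb R^d$.

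## 1. Introduction

### 1.1. Setting

Let $X=\mathbb R^d_x\times G_\theta$, where $G$ is a finite product of copies of $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb R$. Let $\beta$ be a real $d\times\dim G$ matrix. The cases treated in [CGW] are $G=\mathbb T$ (wavetrains) and $G=\mathbb R$ (pulses). For $0<\varepsilon\le1\le\gamma$ put
$$Z=\partial_x+\varepsilon^{-1}\beta\partial_\theta,\qquad \mathcal D=-iZ,\qquad \Lambda=(\gamma^2+|\mathcal D|^2)^{1/2},\qquad \|u\|_{s,p}=\|\Lambda^su\|_{L^p(X)}.$$
Then $\|u\|_s:=\|u\|_{s,2}$ is the singular Sobolev norm of [CGW]. We write $\|\cdot\|_{t\to s}$ for the corresponding operator norms. Inequalities are stated for Schwartz functions $u$.

For $\mathcal O\subset\mathbb R^q$ open, $\mathbf S^m(\mathcal O)$ consists of the matrix-valued functions $a$ such that
$$|\partial_v^\nu\partial_\xi^\alpha a(v,\xi,\gamma)|\le C_{\nu\alpha}(\gamma^2+|\xi|^2)^{(m-|\alpha|)/2},$$
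locally uniformly in $v\in\mathcal O$. Fix a compact set $K\subset\mathcal O$ and a function $v:X\to K$. Let $k$ be the variable dual to $\theta$.

We denote by $\operatorname{Op}(a)$ the operator on $X$ with symbol $a(v(x,\theta),\xi+\beta k/\varepsilon,\gamma)$. For $c\in\mathbf S^m(\mathcal O\times\mathcal O)$, we denote by $\widetilde{\operatorname{Op}}(c)$ the operator with amplitude $c(v(x,\theta),v(y,\omega),\xi+\beta k/\varepsilon,\gamma)$. As in [CGW], it is defined by inserting a cutoff $\chi(\delta\xi,\delta k)$ with $\chi(0)=1$ and letting $\delta\to0$. We put $c_\Delta(v,\xi,\gamma)=c(v,v,\xi,\gamma)$.

In [CGW] one has $v=\varepsilon V$, and $V$ is called the profile. In that case
$$\|Zv\|_\infty\le(1+|\beta|)\,\|\nabla_{x,\theta}V\|_\infty .$$
Symbols with different profiles are covered by collecting the profiles into one vector.

### 1.2. Previously known results

The calculus originates in [W], following the singular systems of [JMR]. The results of [CGW] are $L^2$ estimates. They assume $V\in C^n_b$ for wavetrains and $\langle\theta\rangle V\in C^n_b$ for pulses, with $n$ as follows.

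| Estimate in [CGW] | $n$ in [CGW] | This paper |
|---|---|---|
| $L^2$ boundedness (Props. 3, 13) | $d+1$ | bounded $V$ |
| Order 0, remainders $O(1/\gamma)$ (Thms. 3, 9) | $2d+2$ | Lipschitz |
| Order 0, smoothing remainders (Thms. 3, 9) | $2d+3$; pulses $3d+3$ | Lipschitz |
| Order 1, bounded remainders (Thms. 4, 10) | $3d+4$ | Lipschitz |
| Products of orders $(1,0)$, $(0,1)$, $(-1,1)$ | $3d+4$ | Lipschitz |
| Gårding inequality, order 0, strictly positive symbol (Thms. 5, 11) | $2d+2$ | Lipschitz, in sharp form |

It is remarked in [CGW] that products of orders $(1,-1)$ and expansions beyond the first term seem to fail. Coulombel and Williams [CW, Appendix A.5] later added commutator estimates, some of fractional order. Their regularity assumptions also depend on the dimension; for example, $n\ge3d+4$ in their Propositions A.15 and A.16.

We also recall what is known about lower bounds on $\mathbb R^d$. For $0<\rho\le1$, let $C^\rho S^m$ be the class defined by
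$$\|\partial_\xi^\alpha a(\cdot,\xi)\|_{C^{0,\rho}(\mathbb R^d)}\le C_\alpha\langle\xi\rangle^{m-|\alpha|}.$$
The best results I know are those of Tataru [Ta]. Nonnegative symbols in this class give operators that are bounded below when $m\le 2\rho/(2+\rho)$ for systems, and when $m\le4\rho/(4+\rho)$ for scalars. For Lipschitz symbols these orders are $2/3$ and $4/5$. For systems, the full order one of the Hörmander–Lax–Nirenberg inequality is obtained there with two derivatives in $x$.

### 1.3. New results

**Theorem 1 (Lipschitz calculus).** Let $v$ be Lipschitz, $L=\|Zv\|_\infty$, and $1<p<\infty$. Let $a$ and $c$ have order $m$, and let $b$ have any order $m'$. The constants below are independent of $v,\varepsilon,\gamma$.

(a) If $|s|\le1$, then $\|\operatorname{Op}(a)u\|_{s,p}\le C(1+L/\gamma)\|u\|_{s+m,p}$. For $s=0$ this holds for every measurable $v:X\to K$, without the factor $1+L/\gamma$.

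(b) If $s\in[0,1]$ and $s+m\in[0,1]$, then $\widetilde{\operatorname{Op}}(c)$ is well defined, and with $C_L=CL(1+L/\gamma)$,
$$\begin{aligned}
\|\widetilde{\operatorname{Op}}(c)u-\operatorname{Op}(c_\Delta)u\|_{s,p}&\le C_L\|u\|_{s+m-1,p},\\
\|\operatorname{Op}(a)^*u-\operatorname{Op}(a^*)u\|_{s,p}&\le C_L\|u\|_{s+m-1,p},\\
\|\operatorname{Op}(a)\operatorname{Op}(b)u-\operatorname{Op}(ab)u\|_{s,p}&\le C_L\|u\|_{s+m+m'-1,p}.
\end{aligned}$$

(c) Conversely, let $\dim G=1$, $\beta\neq0$, and $v=\varepsilon V$ with $V\in L^\infty$. Suppose that for all $a,b$ of order zero, $\|\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\|_{0\to0}\le C_{a,b}/\gamma$ for all $\varepsilon,\gamma$. Then $V$ is Lipschitz.

The remainder estimates of [CGW] follow from the cases $p=2$ and $(s,m)=(1,0),(0,1),(0,0),(1,-1)$, since $\gamma\|u\|_0\le\|u\|_1$.

The next theorem shows that the range in (b) cannot be enlarged, even for smooth profiles. Let $v=\varepsilon V$ with $V\in C_b^\infty(X)$, and assume that $v$ takes values in $K$ for all $\varepsilon$. For $N\ge1$ put
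$$R_N=\operatorname{Op}(a)\operatorname{Op}(b)-\sum_{|\alpha|<N}\frac1{\alpha!}\operatorname{Op}(\partial_\xi^\alpha a\;\mathcal D^\alpha b).$$
Here $\mathcal D^\alpha$ acts on the function $(x,\theta)\mapsto b(v(x,\theta),\xi,\gamma)$. Define
$$\kappa_0=\max\{0,\,-s,\,s-1,\,-s-m,\,s+m-N\},\qquad \kappa=\max\{\kappa_0,\,-m-1,\,m-N-1\}.$$

**Theorem 2 (exact growth and exact ranges).** Let $s,m,m'\in\mathbb R$, $a\in\mathbf S^m$ and $b\in\mathbf S^{m'}$. Write $\|R_N\|=\|R_N\|_{s+m+m'-N\to s}$.

(a) One has $\|R_N\|\le C\varepsilon^{1-N}\big(1+(\varepsilon\gamma)^{-1}\big)^{\kappa}$.

(b) Let $G=\mathbb T$ and $\beta\ne0$. For all $s,m,m',N$ there are $a,b,V$ such that $\|R_N\|\ge c\,\varepsilon^{1-N-\kappa}$, with $c>0$, for $\gamma=1$ and small $\varepsilon$. In particular, $R_1$ is uniformly bounded for all wavetrains if and only if $s,\ s+m\in[0,1]$.

(c) Let $G=\mathbb R$ and $\beta\neq0$. Then $R_1$ is uniformly bounded for all $a,b$ and all $V$ with $\langle\theta\rangle V\in C_b^\infty$ if and only if $s,\ s+m\in(-\frac12,\frac32)$.

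For example, the remainder in a product of orders $(1,-1)$ with $s=1$ has worst-case size exactly $1/\varepsilon$ for wavetrains.

For a matrix, write $\operatorname{Re}a=(a+a^*)/2$.

**Theorem 3 (sharp Gårding inequality).** Let $a\in\mathbf S^m(\mathcal O)$ with $|m|\le1$. Let $v$ be Lipschitz with $\|Zv\|_\infty\le L$, where $L>0$. The constants below are independent of $v,L,\varepsilon,\gamma$.

(a) If $\operatorname{Re}a(w,\xi,\gamma)\ge0$ for all $\xi,\gamma$ and all $w$ in a neighbourhood of $K$, then
$$\operatorname{Re}\langle\operatorname{Op}(a)u,u\rangle\ge-CL\|u\|^2_{(m-1)/2}.$$

(b) If $a$ is scalar and $\operatorname{Re}a(w,\xi,\gamma)\ge0$ is assumed only for $w$ in the range of $v$, then
$$\operatorname{Re}\langle\operatorname{Op}(a)u,u\rangle\ge-CL\,\big\|\log^{1/2}(2+\Lambda/L)\,u\big\|^2_{(m-1)/2}.$$

(c) Both conclusions can fail for $2\times2$ symbols that are nonnegative only on $K$, even when $K$ is convex and contains $0$.

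Theorems 5 and 11 of [CGW] assume $m=0$ and $\operatorname{Re}a\ge C_K$ on $K$. They follow by applying (a) to $a-C_K+\delta$.

Theorem 3 appears to be new even for ordinary operators $a(v(x),D)$ on $\mathbb R^d$. The proof of (b) also raises the scalar order $4\rho/(4+\rho)$ to its optimal threshold.

**Theorem 4.** Let $0<\rho\le1$. The inequality $\operatorname{Re}\langle a(x,D)u,u\rangle\ge-C_a\|u\|_{L^2}^2$ holds for every scalar $a\in C^\rho S^m$ with $\operatorname{Re}a\ge0$ if and only if $m<\rho$.

I do not know whether the logarithm in Theorem 3(b) is needed. The extended symbol classes of [CGW, §5.4] are not considered here.

### 1.4. Tools

Let $S^m$ be the class of multipliers on $\mathbb R^d$ with $|\partial^\alpha P(\xi)|\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$. Besides textbook facts, such as Mikhlin's theorem and Schur's test, we use one result.

**Commutator theorem** (Calderón [Ca]; Coifman and Meyer [CM], [MC, Ch. 9, Thm. 4]). *If $P\in S^1$, $f$ is Lipschitz and $1<p<\infty$, then*
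$$\|[P(D),f]\|_{L^p\to L^p}\le C\|\nabla f\|_\infty,$$
*where $C$ is bounded by a continuous seminorm of $P$.*

Theorem 1 follows from it after a change of variables. Theorem 3(a) uses a symmetrization of Friedrichs type, carried out in the variable $v$ rather than in phase space. Theorems 3(b) and 4 rest on a coupling of the Husimi densities of a function across dyadic scales.

## 2. Two reductions

### 2.1. Straightening the singular derivatives

For $\tau>0$ define
$$(U_\tau u)(x,\theta)=u\Big(\frac x\tau,\ \theta+\frac{\beta^{T}x}{\varepsilon\tau}\Big).$$
This map is an automorphism of the Schwartz space, and a constant multiple of an isometry of each $L^p(X)$. It sends the frequency $(\xi,k)$ to $((\xi+\beta k/\varepsilon)/\tau,k)$. A similar device is classical for almost periodic operators, in work of Coburn–Moyer–Singer and of Shubin.

Let $P(\xi,\gamma)\in\mathbf S^m$ be independent of $v$, and let $f$ be a function on $X$. With $D=-i\partial_x$,
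$$U_\tau P(\mathcal D)U_\tau^{-1}=\tau^mP_\tau(D),\qquad P_\tau(\xi):=\tau^{-m}P(\tau\xi,\gamma),\qquad U_\tau fU_\tau^{-1}=U_\tau f. \tag{1}$$

After conjugation, $\theta$ is only a parameter. We call the functions $x\mapsto U_\tau f(x,\theta)$ the *slices of $f$ at scale $\tau$*. By Fubini's theorem, an estimate on $\mathbb R^d$ that is uniform over the slices gives an estimate on $X$.

At scale $\tau=\gamma$:

- $\Lambda$ becomes $\gamma\langle D\rangle$;
- the symbols $P_\gamma$ are bounded in $S^m$;
- the slices of a Lipschitz function $f$ have Lipschitz constant at most $\|Zf\|_\infty/\gamma$.

In particular, Mikhlin's theorem gives
$$\|P(\mathcal D)u\|_{s,p}\le C\|u\|_{s+m,p}\qquad(s\in\mathbb R). \tag{2}$$

### 2.2. Separation of variables

This step is standard. Multiply $a$ by a nonnegative function in $C_c^\infty(\mathcal O)$ equal to $1$ near $K$. Expand the product in a Fourier series in $v$ on a large cube. For $v\in K$ we get
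$$a(v,\xi,\gamma)=\sum_\ell e^{i\ell\cdot v}P_\ell(\xi,\gamma),$$
where $\ell$ runs over a lattice. By integration by parts, every $\mathbf S^m$ seminorm of $P_\ell$ decreases rapidly in $\ell$. With $f_\ell=e^{i\ell\cdot v(x,\theta)}$,
$$\operatorname{Op}(a)=\sum_\ell f_\ell P_\ell(\mathcal D),\qquad |f_\ell|=1,\qquad \|Zf_\ell\|_\infty\le|\ell|\,\|Zv\|_\infty. \tag{3}$$
We expand $b$ in the same way, with coefficients $Q_\ell$. We expand $c$ in both variables, with coefficients $P_{\ell\ell'}$.

All bounds on individual terms below involve finitely many seminorms of the multipliers and grow at most polynomially in $\ell,\ell'$. They can therefore be summed.

## 3. Proof of Theorem 1

The following consequence of the commutator theorem is classical in substance; compare [AT].

**Lemma 5.** Let $P\in S^m$ and $s,\,s+m\in[0,1]$. For $f$ bounded and Lipschitz on $\mathbb R^d$,
$$\big\|\langle D\rangle^s[P(D),f]\langle D\rangle^{1-s-m}\big\|_{L^p\to L^p}\le C\|\nabla f\|_\infty .$$

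*Proof.* Write $A=\langle D\rangle$. For $z\in\mathbb C^2$ with $0\le\operatorname{Re}z_i\le1$, put
$$Q_z=P(D)A^{1-m-z_1-z_2},\qquad T_z=A^{z_1}[Q_z,f]A^{z_2}.$$
Suppose that $\operatorname{Re}z_i=n_i\in\{0,1\}$ for $i=1,2$. The Leibniz rule for commutators gives
$$A^{n_1}[Q_z,f]A^{n_2}=[A^{n_1}Q_zA^{n_2},f]-[A^{n_1},f]Q_zA^{n_2}-A^{n_1}Q_z[A^{n_2},f].$$
The multiplier $A^{n_1}Q_zA^{n_2}$ has order one. The second term vanishes unless $n_1=1$, and then $Q_zA^{n_2}$ has order zero. The third term is symmetric to the second.

The commutator theorem and Mikhlin's theorem therefore give $\|T_z\|_{L^p\to L^p}\le C\langle z\rangle^{C}\|\nabla f\|_\infty$ for these $z$.

For Schwartz functions $u,w$, the function $e^{z_1^2+z_2^2}\langle T_zu,w\rangle$ is holomorphic and bounded on the product of the two strips. Apply the three lines theorem in each variable, and take $z=(s,1-s-m)$. ∎

By (1) at scale $\gamma$, Lemma 5 gives
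$$\|[P(\mathcal D),f]u\|_{s,p}\le C\|Zf\|_\infty\|u\|_{s+m-1,p}\qquad(s,\ s+m\in[0,1]). \tag{4}$$
Indeed, the factor $\gamma$ produced by the multipliers cancels the factor $1/\gamma$ in the Lipschitz constant of the slices.

For $0\le s\le1$, write $\Lambda^sf=f\Lambda^s+[\Lambda^s,f]$ and apply (4) to $\Lambda^s$ with target index $0$. Together with duality, this gives
$$\|fu\|_{s,p}\le\big(\|f\|_\infty+C\|Zf\|_\infty/\gamma\big)\|u\|_{s,p}\qquad(|s|\le1). \tag{5}$$

**Part (a)** follows from (2), (3) and (5). For $s=0$, only $|f_\ell|=1$ is needed.

**Part (b).** The truncated oscillatory integral equals
$$\sum_{\ell,\ell'} f_\ell\,\chi(\delta D_{x,\theta})P_{\ell\ell'}(\mathcal D)(f_{\ell'}u).$$
Since $m\le1$, (2) and (5) show that the $L^2$ norms of $P_{\ell\ell'}(\mathcal D)(f_{\ell'}u)$ are summable. The operators $\chi(\delta D_{x,\theta})$ are uniformly bounded and tend strongly to the identity. So the limit exists in $L^2$ and does not depend on $\chi$.

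The three remainders are, respectively,
$$\sum_{\ell,\ell'} f_\ell\,[P_{\ell\ell'}(\mathcal D),f_{\ell'}],\qquad \sum_\ell[P_\ell^*(\mathcal D),\bar f_\ell],\qquad \sum_{\ell,\ell'} f_\ell\,[P_\ell(\mathcal D),f_{\ell'}]\,Q_{\ell'}(\mathcal D).$$
The estimates follow from (2), (4) and (5).

**Part (c).** Take $a=\xi_j(\gamma^2+|\xi|^2)^{-1/2}$ and $b=v_i$. The hypothesis says that $[\gamma\Lambda^{-1}\mathcal D_j,v_i]$ is bounded on $L^2$, uniformly in $\gamma$. Letting $\gamma\to\infty$ in its quadratic form gives
$$|\langle Z_jv_i,|u|^2\rangle|\le C\|u\|_0^2\qquad(u\in C_c^\infty).$$
Let $|u|^2$ run through the translates of an approximate identity. We obtain $Z_jv_i\in L^\infty$.

The values $\varepsilon=1$ and $\varepsilon=\frac12$ show that $(\partial_x+\beta\partial_\theta)V$ and $(\partial_x+2\beta\partial_\theta)V$ are bounded. Hence $\nabla_{x,\theta}V$ is bounded. ∎

## 4. Proof of Theorem 2

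Put $t=s+m-N$. On $\mathbb R^d$ define
$$\mathcal C_N(P,f)=P(D)f-\sum_{|\alpha|<N}\frac1{\alpha!}(D^\alpha f)\,(\partial^\alpha P)(D).$$
We use the same notation on $X$, with $\mathcal D$ in place of $D$. Then
$$R_N=\sum_{\ell,\ell'}f_\ell\;\mathcal C_N(P_\ell,f_{\ell'})\,Q_{\ell'}(\mathcal D). \tag{6}$$
By (2), it suffices to estimate $\|f_\ell\,\mathcal C_N(P_\ell,f_{\ell'})\|_{t\to s}$.

### 4.1. A dyadic estimate

Let $\|g\|_{\mathcal M}$ be the norm of multiplication by $g$ from $H^{\kappa_0}(\mathbb R^d)$ to $L^2$. By duality it is also the norm from $L^2$ to $H^{-\kappa_0}$. It is translation invariant, monotone in $|g|$, and at most $\|g\|_\infty$.

Let $\Delta_j=\Psi(2^{-j}D)$, where $\Psi\in C_c^\infty(\mathbb R^d\setminus0)$ equals $1$ for $\frac12\le|\xi|\le4$.

**Lemma 6.** For $P\in S^m$ and $f\in C_b^\infty(\mathbb R^d)$,
$$\|\mathcal C_N(P,f)\|_{H^t\to H^s}\le C\|\nabla^Nf\|_\infty+C\sum_{j\ge4}\sum_{|\alpha|<N}2^{j(N+\kappa_0-|\alpha|)}\|D^\alpha\Delta_jf\|_{\mathcal M}.$$

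*Proof.* For $j\geq0$, let $\Pi_j$ be the orthogonal projection onto the frequencies $2^j\le\langle\xi\rangle<2^{j+1}$.

First consider $\Pi_j\mathcal C_N\Pi_{j'}$ with $|j-j'|\le3$. Here we may replace $P$ by a smooth truncation to $\langle\xi\rangle\sim2^j$. The convolution kernel of this truncation satisfies
$$|\mathcal K(z)|\le C2^{j(m+d)}\langle2^jz\rangle^{-d-N-1}.$$
The kernel of $\mathcal C_N$ is then
$$\mathcal K(x-y)\Big(f(y)-\sum_{|\alpha|<N}\partial^\alpha f(x)\frac{(y-x)^\alpha}{\alpha!}\Big).$$
Schur's test bounds its $L^2$ operator norm by $C2^{j(m-N)}\|\nabla^Nf\|_\infty$. By orthogonality, these blocks together contribute at most $C\|\nabla^Nf\|_\infty$.

The remaining blocks are $\Pi_j\mathcal C_N\Pi_{\le j-4}$ and $\Pi_{\le j-4}\mathcal C_N\Pi_j$, for $j\geq4$. By the Fourier supports, we may replace $f$ by $\Delta_jf$ in both. We estimate each term of $\mathcal C_N$ separately. In the first block we regard the multiplication as a map $H^{\kappa_0}\to L^2$, and in the second as a map $L^2\to H^{-\kappa_0}$.

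Up to constants, the multipliers to the left and right of the multiplication have the following norms.

| Block | Term $P(D)f$ | Term $(D^\alpha f)\,\partial^\alpha P(D)$ |
|---|---|---|
| $\Pi_j\cdots\Pi_{\le j-4}$ | $2^{j(s+m)}\cdot2^{j(\kappa_0-t)}$ | $2^{js}\cdot2^{j(\kappa_0+N-\lvert\alpha\rvert-s)}$ |
| $\Pi_{\le j-4}\cdots\Pi_j$ | $2^{j(\kappa_0+s+m)}\cdot2^{-jt}$ | $2^{j(\kappa_0+s)}\cdot2^{j(N-\lvert\alpha\rvert-s)}$ |

For the factors containing $\Pi_{\le j-4}$ we used that $\kappa_0-t$, $\kappa_0+1-s$, $\kappa_0+s+m$ and $\kappa_0+s$ are nonnegative. Each product equals $2^{j(N+\kappa_0-|\alpha|)}$, with $\alpha=0$ for the term $P(D)f$. Summing over $j$ proves the lemma. ∎

### 4.2. Proof of (a)

Write $P=P_\ell$, $f_\ell=1+\varepsilon E$ and $f=f_{\ell'}=1+\varepsilon F$. The functions $E,F$ are bounded in $C_b^\infty(X)$, uniformly in $\varepsilon$. Put $M=(\varepsilon\gamma)^{-1}$.

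At scale $\gamma$ the slices satisfy $\|\nabla^nF\|_\infty\le C_nM^n$. Bernstein's inequalities give, for every $n$,
$$\|D^\alpha\Delta_jf\|_{\mathcal M}\le C_n\,\varepsilon\,2^{j|\alpha|}\min\{1,(M2^{-j})^n\}. \tag{7}$$
Take $n>N+\kappa_0$. Lemma 6 and (1) yield
$$\|\mathcal C_N(P,f)\|_{t\to s}\le C\gamma^N\varepsilon\,(M^N+M^{N+\kappa_0})=C\varepsilon^{1-N}(1+M^{\kappa_0}). \tag{8}$$

If $M\le1$, the slices of $f_\ell$ at scale $\gamma$ are bounded in $C_b^\infty$. Multiplication by $f_\ell$ is then uniformly bounded for $\|\cdot\|_s$, and we are done.

Suppose now that $h:=\varepsilon\gamma<1$. Since $\mathcal C_N(P,1)=0$, it remains to estimate $\varepsilon^2E\,\mathcal C_N(P,F)$. We work at scale $\tau=1/\varepsilon$, where the slices of $E$ and $F$ are bounded in $C_b^\infty$. Put $\lambda(\xi)=(h^2+|\xi|^2)^{1/2}$. By (1), and since $\varepsilon\le h$, it suffices to prove
$$\|\lambda(D)^sE\,\mathcal C_N(P_\tau,F)\lambda(D)^{-t}\|_{L^2\to L^2}\le Ch^{-1-\kappa}. \tag{9}$$

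Write $r_\pm=\max(\pm r,0)$. We have $\lambda^r\le h^{-r_-}\langle\xi\rangle^r$ and $|\partial^\alpha P_\tau|\le C\lambda^{m-|\alpha|}$. Using a fixed cutoff, split $P_\tau=P'+P''$, where $P'$ is supported in $|\xi|\le2$ and $P''$ is bounded in $S^m$. Then:

- $\lambda(D)^sE:H^s\to L^2$ has norm $O(h^{-s_-})$;
- $\lambda(D)^{-t}:L^2\to H^t$ has norm $O(h^{-t_+})$;
- $\mathcal C_N(P'',F):H^t\to H^s$ has norm $O(1)$, by Lemma 6;
- $P'(D)F:H^t\to H^s$ has norm $O(h^{-m_-})$;
- for $|\alpha|<N$, the operator $(D^\alpha F)\,\partial^\alpha P'(D)\lambda(D)^{-t}:L^2\to H^s$ has norm $O(h^{-(s-1)_+})$, because $m-|\alpha|-t\ge1-s$.

So the left side of (9) is at most
$$C\big(h^{-(s_-+m_-+t_+)}+h^{-(s_-+(s-1)_+)}\big).$$
The number $s_-+m_-+t_+$ is the largest sum of a subfamily of $(-s,-m,t)$. These sums are
$$0,\quad -s,\quad -m,\quad t,\quad -s-m,\quad m-N,\quad s-N,\quad -N,$$
and each is at most $\kappa+1$. Also $s_-+(s-1)_+\le\kappa$. This proves (9). ∎

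### 4.3. Proof of (b)

Identify $\mathbb R^2$ with $\mathbb C$. For $P\in S^m$ take
$$V=e^{2\pi i\theta},\qquad a=(1+\bar v)\,\gamma^mP(\xi/\gamma),\qquad b=v\,(\gamma^2+|\xi|^2)^{m'/2}.$$
Put $\gamma=1$ and $\eta=2\pi\beta/\varepsilon$. A direct computation gives
$$R_N=(\varepsilon e^{2\pi i\theta}+\varepsilon^2)\,r(\mathcal D)\Lambda^{m'},\qquad r(\xi)=P(\xi+\eta)-\sum_{|\alpha|<N}\frac{\eta^\alpha}{\alpha!}\partial^\alpha P(\xi).$$
Test on functions independent of $\theta$. The two output harmonics are orthogonal. Hence, for every $\xi$, the norm $\|R_N\|$ is at least each of
$$I_1=\varepsilon\langle\xi+\eta\rangle^s\langle\xi\rangle^{-t}|r(\xi)|,\qquad I_2=\varepsilon^2\langle\xi\rangle^{s-t}|r(\xi)|.$$

Let $P_0\in C_c^\infty$ equal $e^{\beta\cdot\xi}$ near $0$. Let $P_1$ be smooth, zero near $0$, and equal to $|\xi|^{m+i}$ for $|\xi|\ge1$. Fix a large constant $T$. The table lists exponents $e$ for which $I_1$ or $I_2$ is at least $c\,\varepsilon^{1-N-e}$ for small $\varepsilon$.

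| $P$ | $\xi$ | Size of $r(\xi)$ | $e$ from $I_1$ | $e$ from $I_2$ |
|---|---|---|---|---|
| $P_0$ | $0$ | $\varepsilon^{1-N}$ | $s-1$ | |
| $P_0$ | $-\eta$ | $1$ | $-s-m$ | $-m-1$ |
| $P_1$ | $0$ | $\varepsilon^{-m}$ | $s+m-N$ | $m-N-1$ |
| $P_1$ | $-\eta$ | $\varepsilon^{-m}$ | $-s$ | |
| $P_1$ | $T\eta$ | $\varepsilon^{-m}$ | $0$ | |

In the last two rows, $r(\xi)/|\eta|^{m+i}$ equals, respectively,
$$(-1)^N\binom{m+i-1}{N-1}\qquad\text{and}\qquad\binom{m+i}{N}T^{m+i-N}\big(1+O(1/T)\big).$$
Both are nonzero because $m+i$ is not real. Every number in the definition of $\kappa$ occurs in the table, which proves the lower bound.

Finally, when $N=1$, we have $\kappa=0$ exactly when $s,\,s+m\in[0,1]$. ∎

### 4.4. Proof of (c)

Rotate the coordinates so that $\beta=|\beta|e_1$. For $N=1$, the condition $s,\,s+m\in(-\frac12,\frac32)$ means $\kappa_0<\frac12$.

*Sufficiency.* At scale $\gamma$ the slices now satisfy
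$$|\nabla^nF(x)|\le C_nM^nw(x_1),\qquad w(x_1)=\langle\theta+M|\beta|x_1\rangle^{-1}.$$
Hölder's inequality and the embedding $H^{\kappa_0}(\mathbb R)\subset L^{2/(1-2\kappa_0)}(\mathbb R)$, used in the variable $x_1$, give
$$\|w\|_{\mathcal M}\le C\|w\|_{L^{1/\kappa_0}(\mathbb R)}\le CM^{-\kappa_0}.$$
Convolution with an $L^1$ function is bounded for the translation invariant norm $\|\cdot\|_{\mathcal M}$, so Bernstein's inequalities hold in this norm. Thus (7) gains a factor $M^{-\kappa_0}$, and (8) becomes
$$\|[P(\mathcal D),f]\|_{s+m-1\to s}\le C. \tag{10}$$

It remains to bound the left factor $f_\ell$ in (6) for $\|\cdot\|_s$. For $|s|\le1$ use (5). For $1<s<\frac32$, apply (10) to $[\Lambda^s,f_\ell]$ with target index $0$.

*Necessity.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. Put $P_\pm(\xi)=\langle\xi\rangle^m\chi(\pm\xi_1/\langle\xi\rangle)$. Take
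$$V=e^{-\theta^2},\qquad a=\gamma^mP_\pm(\xi/\gamma),\qquad b=v\,(\gamma^2+|\xi|^2)^{m'/2},$$
and put $\gamma=1$. The slices of $v$ are translates of $g(x_1)=\varepsilon e^{-|\beta|^2x_1^2/\varepsilon^2}$. Hence $\|R_1\|$ is the $L^2(\mathbb R^d)$ operator norm of $\langle D\rangle^s[P_\pm(D),g]\langle D\rangle^{1-s-m}$.

This operator preserves $\xi'=(\xi_2,\dots,\xi_d)$. In the first Fourier variable its kernel is
$$(2\pi)^{-1}\hat g(\eta_1-\xi_1)\,\langle\eta\rangle^s\big(P_\pm(\eta)-P_\pm(\xi)\big)\langle\xi\rangle^{1-s-m},\qquad\eta'=\xi'.$$
Restrict to $|\xi'|\le1$ and $\eta_1,-\xi_1\in[1,1/\varepsilon]$. There the kernel has constant sign, and its modulus is at least $c\varepsilon^2\eta_1^{\sigma}|\xi_1|^{1-\sigma}$. Here $\sigma=s+m$ for $P_+$ and $\sigma=s$ for $P_-$. Therefore
$$\|R_1\|\ge c\,\varepsilon^2\,\|y^\sigma\|_{L^2(1,1/\varepsilon)}\,\|y^{1-\sigma}\|_{L^2(1,1/\varepsilon)}.$$
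The right side is unbounded as $\varepsilon\to0$ unless $-\frac12<\sigma<\frac32$. ∎

## 5. The sharp Gårding inequality for systems

### 5.1. Reduction to one dyadic block

This reduction serves for both Theorem 3(a) and Theorem 3(b).

By (1) at scale $\gamma$, we may work on $\mathbb R^d$ with $\gamma=1$. This replaces $L$ by $L/\gamma$, and both inequalities are invariant under the change. So assume $\|\nabla v\|_\infty\le L$.

Multiply $a(w,\xi)$ by a nonnegative cutoff in $w$ equal to $1$ near $K$. We may then assume that $a$ is defined for all $w\in\mathbb R^q$ and has compact support in $w$. In case (a) we may also assume that $\operatorname{Re}a\ge0$ everywhere.

Let $A=a(v(x),D)$ and $\mu=(1-m)/2\in[0,1]$. By (3) and Lemma 5,
$$\langle D\rangle^\mu A\langle D\rangle^\mu-A\langle D\rangle^{2\mu}=\sum_\ell[\langle D\rangle^\mu,f_\ell]\,P_\ell(D)\langle D\rangle^\mu$$
has $L^2$ operator norm at most $CL$. Replacing $a$ by $a\langle\xi\rangle^{2\mu}$ and $u$ by $\langle D\rangle^{-\mu}u$, we may assume $m=1$.

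Take a real smooth dyadic partition $\sum_{j\ge0}\varphi_j^2=1$, and put $u_j=\varphi_j(D)u$. Let $\Omega=\sum_j\pm\varphi_j(D)$, with independent fair random signs. The symbols of these operators are bounded in $S^0$. By Lemma 5 with $s=m=0$, the commutator
$$[A,\Omega]=-\sum_\ell[\Omega,f_\ell]P_\ell(D)$$
has $L^2$ operator norm at most $CL$. Taking expectations gives
$$\Big|\langle Au,u\rangle-\sum_j\langle Au_j,u_j\rangle\Big|=\big|\mathbb E\langle[A,\Omega]\Omega u,u\rangle\big|\le CL\|u\|_{L^2}^2. \tag{11}$$

Let $\psi_j\ge0$ be dyadic cutoffs equal to $1$ on $\operatorname{supp}\varphi_j$. Put $a_j=\psi_ja$ and $A_j=a_j(v(x),D)$. Then $Au_j=A_ju_j$ and $\sum_j\|u_j\|_{L^2}^2=\|u\|_{L^2}^2$. By (11), it suffices to prove
$$\operatorname{Re}A_j\ge-CL\ \text{ in case (a)},\qquad \operatorname{Re}A_j\ge-CL\log(2+2^j/L)\ \text{ in case (b)}. \tag{12}$$

### 5.2. Proof of Theorem 3(a)

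The convolution kernel $\mathcal K(w,z)$ of $a_j(w,D)$ satisfies
$$|\partial_w^\nu\mathcal K(w,z)|\le C\,\Gamma(z)\quad(|\nu|\le2),\qquad\Gamma(z):=2^{j(d+1)}\langle2^jz\rangle^{-d-3}.$$
For $r>0$ let $\phi(w)=(\pi r^2)^{-q/4}e^{-|w|^2/(2r^2)}$, so that $\int\phi^2=1$. Define
$$B=\int_{\mathbb R^q}\phi(v-w)\;a_j(w,D)\;\phi(v-w)\,dw .$$
For each $w$, the operator $a_j(w,D)$ is a Fourier multiplier with nonnegative real part. Hence $\operatorname{Re}B\ge0$.

Completing the square shows that the kernel of $B$ is
$$e^{-|v(x)-v(y)|^2/(4r^2)}\int\phi(w)^2\,\mathcal K\Big(\frac{v(x)+v(y)}2+w,\ x-y\Big)\,dw .$$
The kernel of $A_j$ is $\mathcal K(v(x),x-y)$. Since $\phi^2$ is even, the linear term in the Taylor expansion in $w$ integrates to zero. The two kernels therefore differ by at most
$$C\Big(\frac{L^2|x-y|^2}{r^2}+r^2+L|x-y|\Big)\Gamma(x-y).$$
Schur's test gives
$$\|A_j-B\|_{L^2\to L^2}\le C\big(L^22^{-j}r^{-2}+2^jr^2+L\big).$$
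The choice $r^2=L2^{-j}$ proves (12) in case (a). ∎

### 5.3. Proof of Theorem 3(c)

Put $\zeta=\xi_1(\gamma^2+|\xi|^2)^{-1/2}$ and
$$a(v,\xi,\gamma)=\begin{pmatrix}\zeta^2+v_1&v_2\zeta-iv_3\\ v_2\zeta+iv_3&v_4\end{pmatrix}\in\mathbf S^0(\mathbb R^4).$$
Let $K$ be the set of $v\in[-1,1]^4$ such that $a(v,\xi,\gamma)\ge0$ for all $\xi,\gamma$. It is compact and convex, and it contains $0$.

Let $h=\gamma^{-1/3}$, $w=\sin(x_1/h^2)$ and $v=(h^2w^2,\,h,\,h^2w,\,h^2)$. Then $\|Zv\|_\infty\le2$. The matrix $a(v,\xi,\gamma)$ has determinant zero and positive trace, so $v$ takes values in $K$.

At scale $\tau=h^{-2}$, the operator $\mathcal D_1\Lambda^{-1}$ becomes $hD_1\langle hD\rangle^{-1}$. As $h\to0$, the conjugate of $h^{-2}\operatorname{Op}(a)$ thus converges, on Schwartz functions, to
$$\begin{pmatrix}D_1^2+\sin^2x_1&D_1-i\sin x_1\\ D_1+i\sin x_1&1\end{pmatrix}.$$
On the vector $(g,\,-(D_1+i\sin x_1)g)$, the quadratic form of this operator equals $-\int|g|^2\cos x_1$. This is negative for a nonzero test function $g$ supported in $|x_1|<1$.

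So for all large $\gamma$ there is $u\neq0$ with
$$\operatorname{Re}\langle\operatorname{Op}(a)u,u\rangle\le-c\gamma^{-2/3}\|u\|_0^2.$$
The conclusion of either (a) or (b) would give the lower bound $-C\gamma^{-1}\log(2+\gamma)\|u\|_0^2$, a contradiction. ∎

## 6. Scalar symbols

### 6.1. The coupling lemma

**Lemma 7.** Let $0<\rho\le1$ and $\delta>0$. Let $b(x,\xi)$ be scalar and supported in $|\xi|\le R$, with $\operatorname{Re}b\ge0$. Assume that for $|\alpha|\le d+3$,
$$|\partial_\xi^\alpha b|\le1,\qquad|\partial_\xi^\alpha b(x,\xi)-\partial_\xi^\alpha b(y,\xi)|\le\delta|x-y|^\rho .$$
Then, with $C=C(d,\rho,R)$,
$$\operatorname{Re}b(x,D)\ge\begin{cases}-C\delta,&\rho<1,\\-C\delta\log(2+1/\delta),&\rho=1.\end{cases}$$

*Proof.* **Step 1: the Wigner function.** Let $u$ be a Schwartz function with $\|u\|_{L^2}=1$. Its Wigner function
$$W(x,\xi)=(2\pi)^{-d}\int e^{-iz\cdot\xi}\,u(x+\tfrac z2)\,\overline{u(x-\tfrac z2)}\,dz$$
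is a real Schwartz function with integral $1$. For a symbol $e$, let $\check e(x,z)$ denote its inverse Fourier transform in $\xi$. Then
$$\iint eW=\iint\check e(x,z)\,u(x-\tfrac z2)\overline{u(x+\tfrac z2)}\,dx\,dz .$$
By the Cauchy–Schwarz inequality,
$$\Big|\iint eW\Big|\le\mathcal N(e):=\int\sup_x|\check e(x,z)|\,dz. \tag{13}$$

The hypotheses give
$$|\check b(x,z)|\le C\langle z\rangle^{-d-3},\qquad|\check b(x,z)-\check b(y,z)|\le C\delta|x-y|^\rho\langle z\rangle^{-d-3}. \tag{14}$$
The quantity $\langle b(x,D)u,u\rangle$ is given by the same double integral as $\iint bW$, with $\check b(x+\frac z2,z)$ in place of $\check b(x,z)$. By (14), the two differ by $O(\delta)$.

Since $W$ is real, we may now replace $b$ by $\operatorname{Re}b$. It remains to bound $\iint bW$ from below when $b\ge0$.

**Step 2: Husimi densities.** Let $g_\sigma$ be the centred Gaussian density on $\mathbb R^d$ with covariance $\sigma I$. Convolving $W$ with $g_\sigma$ in $x$ and with $g_{1/(4\sigma)}$ in $\xi$ gives a Husimi density. This is a positive constant times the squared modulus of the scalar product of $u$ with a Gaussian wave packet, so it is nonnegative (see [F, Ch. 1]).

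Let $\mathsf X_j$ be convolution in $x$ with $g_{4^j}$, and let $\mathsf Y_j$ be convolution in $\xi$ with $g_{4^{-j}}$. Since $4^j\cdot4^{-j}>\frac14$, the functions
$$H_j=\mathsf X_j\mathsf Y_jW,\qquad H_j'=\mathsf X_{j+1}\mathsf Y_jW$$
are strictly positive probability densities. They are related by
$$H_j'=H_j*_xg_{3\cdot4^j}=H_{j+1}*_\xi g_{3\cdot4^{-j-1}}. \tag{15}$$

**Step 3: the coupling.** We join these densities as in the gluing lemma of optimal transport. Choose a random point $(x_0,\xi_0)$ with law $H_0$.

Suppose that $(x_j,\xi_j)$ has law $H_j$. Obtain $x_{j+1}$ by adding to $x_j$ an independent vector with law $g_{3\cdot4^j}$. By (15), the pair $(x_{j+1},\xi_j)$ has law $H_j'$.

Next choose $\xi_{j+1}$ with conditional density
$$\eta\longmapsto\frac{H_{j+1}(x_{j+1},\eta)\;g_{3\cdot4^{-j-1}}(\xi_j-\eta)}{H_j'(x_{j+1},\xi_j)} .$$
This has integral $1$ by (15). The joint density of $(x_{j+1},\xi_j,\xi_{j+1})$ at $(x,\xi,\eta)$ is $H_{j+1}(x,\eta)\,g_{3\cdot4^{-j-1}}(\xi-\eta)$. Hence $(x_{j+1},\xi_{j+1})$ has law $H_{j+1}$, and
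$$\mathbb E|x_{j+1}-x_0|^2\le d\,4^{j+1},\qquad\mathbb E|\xi_{j+1}-\xi_j|^2\le d\,4^{-j}. \tag{16}$$

**Step 4: use of positivity.** Let $J\ge0$ be the least integer with $4^{-J}\le\delta$. We evaluate $b$ at the first position and the last frequency:
$$0\le\mathbb E\,b(x_0,\xi_J)=\mathbb E\,b(x_0,\xi_0)+\sum_{j<J}\mathbb E\big[b(x_0,\xi_{j+1})-b(x_0,\xi_j)\big].$$
In the $j$th bracket, replace $x_0$ by $x_{j+1}$. By the Hölder bound on $\nabla_\xi b$, the Cauchy–Schwarz inequality and (16), the error is at most
$$C\delta\,\mathbb E\big[|x_{j+1}-x_0|^\rho\,|\xi_{j+1}-\xi_j|\big]\le C\delta\,2^{j(\rho-1)}.$$
After the replacement, the bracket has expectation $\iint b\,(H_{j+1}-H_j')$. Moving the Gaussian convolutions from $W$ to $b$, we obtain
$$0\le\iint\tilde bW+C\delta\sum_{j<J}2^{j(\rho-1)},\qquad\tilde b=\mathsf X_0\mathsf Y_0b+\sum_{j<J}\mathsf X_{j+1}(\mathsf Y_{j+1}-\mathsf Y_j)b. \tag{17}$$

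**Step 5: comparison of $\tilde b$ with $b$.** By telescoping,
$$\tilde b-b=(\mathsf X_0-1)\mathsf Y_0b+\sum_{j<J}(\mathsf X_{j+1}-1)(\mathsf Y_{j+1}-\mathsf Y_j)b+(\mathsf Y_J-1)b.$$
The operator $\mathsf Y_j$ multiplies $\check b$ by $\exp(-4^{-j}|z|^2/2)=1+O(4^{-j}|z|^2)$. By (14),
$$|(\mathsf X_j-1)\check b|\le C\delta2^{j\rho}\langle z\rangle^{-d-3}.$$
Therefore
$$\mathcal N(\tilde b-b)\le C\delta+C\delta\sum_{j\ge0}2^{j\rho}4^{-j}+C4^{-J}\le C\delta .$$
With (13) and (17), this gives
$$\iint bW\ge-C\delta\Big(1+\sum_{j<J}2^{j(\rho-1)}\Big).$$
The sum is bounded if $\rho<1$. If $\rho=1$, it equals $J\le C\log(2+1/\delta)$. ∎

### 6.2. Proof of Theorem 3(b)

Use the notation of §5.1. A fixed positive multiple of
$$b(x,\xi)=2^{-j}a_j\big(v(2^{-j}x),2^j\xi\big)$$
satisfies the hypotheses of Lemma 7 with $\rho=1$ and $\delta=L2^{-j}$. By dilation, $A_j$ is unitarily equivalent to $2^jb(x,D)$. This gives (12) in case (b). ∎

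### 6.3. Proof of Theorem 4

*Sufficiency.* Let $m<\rho$. A fixed positive multiple of $2^{-jm}(\varphi_j^2a)(2^{-j}x,2^j\xi)$ satisfies the hypotheses of Lemma 7 with $\delta=2^{-j\rho}$. Hence
$$\operatorname{Re}\,(\varphi_j^2a)(x,D)\ge-C(1+j)\,2^{j(m-\rho)}.$$
These bounds are summable in $j$, which proves the inequality.

*Necessity.* Since the classes increase with $m$, it suffices to treat $m=\rho$. We adapt the classical example of Ching [Ch]. Let $\psi\ge0$ be smooth, supported in $|\xi-e_1|\le\frac12$, and equal to $1$ for $|\xi-e_1|\le\frac14$. Then
$$a(x,\xi)=\sum_{j\ge1}\big(1+\cos(4^jx_1)\big)\,\psi(4^{-j}\xi)$$
is nonnegative and belongs to $C^\rho S^\rho$.

Take a Schwartz function $g$ with $\|g\|_{L^2}=1$ and with $\hat g$ supported in the unit ball. Put
$$u_n=g\cdot\Big(1-n^{-1/2}\sum_{j=1}^ne^{i4^jx_1}\Big).$$
Then
$$a(x,D)u_n=-n^{-1/2}g\sum_{j=1}^n\Big(e^{i4^jx_1}+\tfrac12+\tfrac12e^{2i4^jx_1}\Big).$$
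The distinct modulations of $g$ that occur here are orthogonal. So $\|u_n\|_{L^2}^2=2$, while
$$\langle a(x,D)u_n,u_n\rangle=1-\tfrac12\sqrt n\longrightarrow-\infty .\qquad∎$$

## References

[AT] P. Auscher, M. Taylor, *Paradifferential operators and commutator estimates*, Comm. Partial Differential Equations 20 (1995), 1743–1775.

[Ca] A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. USA 53 (1965), 1092–1099.

[CGW] J.-F. Coulombel, O. Guès, M. Williams, *Singular pseudodifferential calculus for wavetrains and pulses*, Bull. Soc. Math. France 142 (2014). Numbering follows arXiv:1201.6202.

[Ch] C.-H. Ching, *Pseudo-differential operators with nonregular symbols*, J. Differential Equations 11 (1972), 436–447.

[CM] R. Coifman, Y. Meyer, *Commutateurs d'intégrales singulières et opérateurs multilinéaires*, Ann. Inst. Fourier 28, no. 3 (1978), 177–202.

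[CW] J.-F. Coulombel, M. Williams, *Geometric optics for surface waves in nonlinear elasticity*, Mem. Amer. Math. Soc. 263 (2020). Numbering follows arXiv:1604.04546.

[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[JMR] J.-L. Joly, G. Métivier, J. Rauch, *Coherent and focusing multidimensional nonlinear geometric optics*, Ann. Sci. École Norm. Sup. (4) 28 (1995), 51–113.

[MC] Y. Meyer, R. Coifman, *Wavelets: Calderón–Zygmund and Multilinear Operators*, Cambridge University Press, 1997.

[Ta] D. Tataru, *On the Fefferman–Phong inequality and related problems*, Comm. Partial Differential Equations 27 (2002), 2101–2138.

[W] M. Williams, *Singular pseudodifferential operators, symmetrizers, and oscillatory multidimensional shocks*, J. Funct. Anal. 191 (2002), 132–209.
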